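\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thmz}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\dr}{\mathrm d}
\newcommand{\Lie}{\mathcal L}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\B}{\mathcal B}
\newcommand{\s}{\mathbf s}
\renewcommand{\t}{\mathbf t}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\cc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\e}{\mathsf e}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
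\newcommand{\Hq}{\mathbb H}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\eps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cour}[1]{[\![#1]\!]}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Lifting Poisson-Lie group actions beyond the complete case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Poisson action of a complete Poisson-Lie group $G$ on an integrable Poisson manifold is known to lift to a hamiltonian action on the symplectic groupoid. We prove a lifting theorem assuming only that the multiplication map from $G\times G^*$ to the double is injective with dense image. The lifted action is defined wherever the dressing action is. If the image is merely dense, as it is for every complex Poisson-Lie group, we show that an action lifts if and only if Lu's Lie algebroid $\gg\bowtie T^*M$ is integrable. Examples show that neither injectivity nor density can be omitted from the lifting theorem. We apply the results to twists of Poisson structures by triangular $r$-matrices.
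\end{abstract}

\maketitle

\section*{Introduction}

Consider a Poisson action of a 1-connected Poisson-Lie group $G$ on a Poisson manifold $(M,\pi)$. The transpose $j:T^*M\to\gg^*$ of the infinitesimal action is a Lie algebroid morphism. When $M$ is integrable, $j$ gives rise to a morphism $J:\Sigma(M)\to G^*$ from the source 1-connected symplectic groupoid to the dual group \cite{Xu}, and $J$ generates a local hamiltonian action of $G$ on $\Sigma(M)$. Fernandes and Iglesias Ponte \cite[Theorem 1]{FI} proved that this action is global if $G$ is complete. It is then twisted multiplicative:
\[ g(x\cdot y)=(gx)\cdot(g^{J(x)}y). \]
A closely related result is due to Stefanini \cite{St}, and the case of the zero Poisson structure on $G$ is in \cite{FOR}.

Let $D$ be the 1-connected double of $G$. Completeness means that the multiplication map
\[ \mu:G\times G^*\to D \]
is a diffeomorphism. Without it there is in general no global lifted action \cite[Example 2.6]{FI}. The most one can ask is that $gx$ be defined whenever the dressing transform of $J(x)$ by $g$ is. The dressing transformations that do exist form the double groupoid of Lu and Weinstein \cite{LW},
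\[ \Gamma=\{(g,u,u',g')\in G\times G^*\times G^*\times G:\ gu=u'g'\text{ in }D\}. \]
Following the point of view of \cite{Mac,St}, we say that the action on $M$ \emph{lifts} if $\Gamma$ acts on some symplectic groupoid of $M$ in a hamiltonian and twisted multiplicative way (Definition \ref{def:lift}). The purpose of this paper is to find out when this happens.

Call $G$ \emph{generically complete} if $\mu$ has dense image, and \emph{almost complete} if in addition $\mu$ is injective. We prove:

\begin{thmz}\label{thm:main}
Let $G$ be an almost complete Poisson-Lie group. Every Poisson action of $G$ on an integrable Poisson manifold $M$ lifts to a canonical symplectic groupoid $\Sigma_G(M)\tto M$. For each $x\in\Sigma_G(M)$, the element $gx$ is defined exactly when $gJ(x)\in G^*G$, and this excludes a subset of $G$ of codimension at least $3$. If $G$ is complete, then $\Sigma_G(M)=\Sigma(M)$ and the action is that of \cite{FI}.
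\end{thmz}

The proof goes through Lu's Lie algebroid $A=\gg\bowtie T^*M$ \cite{Lu2}. Its main step shows that, for almost complete groups, the integrability of $M$ implies that of $A$. For a much larger class of groups, which contains all complex Poisson-Lie groups, $A$ is the exact obstruction:

\begin{thmz}\label{thm:criterion}
A Poisson action of a generically complete Poisson-Lie group lifts if and only if $\gg\bowtie T^*M$ is integrable.
\end{thmz}

One might expect every action on an integrable Poisson manifold to lift. This is false. For $\K=\R,\C,\Hq$, let $G_\K$ be the 1-connected group of the Lie algebra of affine maps of the line $\K$, with the triangular Poisson structure of Section \ref{sub:affine}.

\begin{thmz}\label{thm:examples}
The group $G_\Hq$ is almost complete but not complete. For $G_\R$ the map $\mu$ is injective and its image is not dense. For $G_\C$ the image is dense and $\mu$ is not injective. Each of $G_\R$ and $G_\C$ has a Poisson action on an integrable Poisson manifold which does not lift, and for which $\gg\bowtie T^*M$ is not integrable.
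\end{thmz}

Thus neither hypothesis on $\mu$ can be removed from Theorem \ref{thm:main}. Finally, we give the necessary and sufficient condition for the original conclusion of \cite{FI}:

\begin{thmz}\label{thm:global}
Let $G$ be any 1-connected Poisson-Lie group with a Poisson action on an integrable Poisson manifold $M$. The local hamiltonian action on $\Sigma(M)$ extends to an action of $G$ if and only if $gJ(x)\in G^*G$ for all $g\in G$ and $x\in\Sigma(M)$. In that case there is a twisted multiplicative extension.
\end{thmz}

The closest earlier work on non-complete groups is that of \'Alvarez, Bursztyn and Cueca \cite{ABC}, for which we rely on the account in \cite{Al2}. \emph{Assuming} that $A$ is integrable, they equip its integration $\HH$ with a morphism to $D$ and a 2-form, and show that $\HH\times_DG^*$ is a symplectic groupoid of $M$. This is our $\Sigma_G(M)$, so the ``if'' part of Theorem \ref{thm:criterion} is essentially theirs. We include a proof in order to identify the momentum map. The integrability of $A$ is also a standing hypothesis in \cite{Al2}, and Lu \cite[\S8]{Lu2} describes an integration of $A$ built from a global lifted action. What is new here is that this hypothesis holds automatically for almost complete groups, is necessary for generically complete ones, and can fail when $M$ is integrable.

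The integrability of Poisson homogeneous spaces and of quotients for non-complete groups is treated in \cite{BIL,Al1}. Almost completeness is modelled on the matched pairs of locally compact groups of \cite{BSV}. Theorem \ref{thm:global} refines an observation in \cite[\S3.3]{FI}, namely that the formula for the lifted action involves only part of the dressing action.

Two questions remain open. We have no necessary and sufficient condition for lifting when the image of $\mu$ is not dense. We also do not know whether \emph{every} group that is not almost complete has an action on an integrable Poisson manifold that does not lift.

Section \ref{sec:basic} fixes conventions and defines lifts. Section \ref{sec:lifting} proves Theorems \ref{thm:main}, \ref{thm:criterion} and \ref{thm:global}. Section \ref{sec:appl} applies them to triangular $r$-matrices and proves Theorem \ref{thm:examples}.

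\section{Basic notions}\label{sec:basic}

We collect the facts about Lie algebroids and doubles that will be used, and we describe Lu's Lie algebroid. Unless we say otherwise, $G$ is 1-connected; see Remark \ref{rem:connected} for connected groups.

\subsection{Lie algebroids and symplectic groupoids}\label{sub:groupoids}

As in \cite{FI}, all Lie brackets are those of right invariant vector fields. Lie groupoids need not be Hausdorff or source-connected, but their source fibers are Hausdorff. A section $b$ of the Lie algebroid gives a right invariant vector field $b^R$ and a left invariant one $b^L=-\mathbf i_*b^R$, where $\mathbf i$ is the inversion.

Let $B$ be a Lie algebroid with anchor $\rho$, and put $I=[0,1]$. A \emph{$B$-path} is a morphism $TI\to B$. A \emph{homotopy} is a morphism $f:T(I\times I)\to B$ such that, in coordinates $(\tau,\eps)$, one has $f(\partial_\eps)=0$ for $\tau=0,1$. If $\G$ integrates $B$, each $B$-path is the right derivative of a unique path in a source fiber starting at a unit, and homotopic $B$-paths give the same endpoint. The constant path $v\in\ker\rho$ gives the endpoint $\exp v$. The \emph{monodromy} $N(B)$ is the set of central elements $v$ of the isotropy Lie algebras whose constant path is homotopic to the zero path. We use three standard facts.

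\begin{enumerate}[(F1)]
\item $B$ is integrable if and only if some neighborhood of the zero section contains no nonzero element of $N(B)$ \cite{CF1}.
\item If $\G$ integrates $B$, the zero section has an open neighborhood $V$ such that $\exp v$ is not a unit for $0\ne v\in V\cap\ker\rho$ \cite{CF1}.
\item For a regular Poisson manifold, $N(T^*M)$ consists of the transverse derivatives of the symplectic areas of spheres in the leaves \cite{CF2}.
\end{enumerate}

A multiplicative 2-form $\omega$ on a Lie groupoid over $X$, with Lie algebroid $B$, determines a bundle map $\sigma:B\to T^*X$ by
\begin{equation}\label{eq:IM}
i_{b^R}\omega=-\t^*\sigma(b),\qquad i_{b^L}\omega=-\s^*\sigma(b).
\end{equation}
We use two results of \cite{BCWZ}. On a source-connected groupoid, $\omega$ is determined by $\sigma$ and $\dr\omega$. If $B\subset TX\oplus T^*X$ is a Dirac structure twisted by a closed 3-form $\chi$, then a source 1-connected integration of $B$ carries a multiplicative 2-form for which $\sigma$ is the projection to $T^*X$ and $\dr\omega=\pm(\t^*\chi-\s^*\chi)$. The sign depends only on conventions and will play no role.

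A \emph{symplectic groupoid of $(M,\pi)$} is a Lie groupoid integrating $T^*M$, together with a multiplicative symplectic form $\Omega$ for which $\sigma$ is the identity.

\subsection{The double}\label{sub:double}

Let $\dd=\gg\oplus\gg^*$ be the double of the Lie bialgebra of $G$, with its invariant pairing $\langle\ ,\ \rangle$. The groups $G^*$ and $D$ are 1-connected, and $\theta^L,\theta^R$ are the Maurer--Cartan forms of $D$. The homomorphisms $G\to D$ and $G^*\to D$ need not be injective, and we omit them from the notation.

The image $GG^*$ of $\mu$ is an open orbit of the action $(g,u)\cdot d=gdu^{-1}$ of $G\times G^*$ on $D$, and $\mu:G\times G^*\to GG^*$ is a covering. The group $G$ is complete exactly when $\mu$ is a diffeomorphism onto $D$ \cite{Lu1}. The orbit through $d$ is open if and only if $\gg+\Ad_d\gg^*=\dd$. Hence the union of the non-open orbits is the zero set of a real analytic function.

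\begin{ex}
For a complex Poisson-Lie group, viewed as a real one, this function can be taken holomorphic. The complement of its zero set is then connected and dense, so it is a single orbit. Therefore every complex Poisson-Lie group is generically complete.
\end{ex}

\begin{lem}\label{lem:codim}
Let $Z=D\setminus GG^*$.
\begin{enumerate}[(i)]
\item If $G$ is generically complete, $Z$ is an analytic set of codimension at least $2$. For every smooth $\delta:I\to D$, one has $\delta(I)g\subset GG^*$ for almost all $g\in G$.
\item If $G$ is almost complete, $Z$ has codimension at least $3$. For every smooth $\delta:I^2\to D$, one has $\delta(I^2)g\subset GG^*$ for almost all $g\in G$.
\end{enumerate}
\end{lem}

\begin{proof}
A dense open orbit is the only open orbit, so $Z$ is analytic. Suppose that its codimension $c$ is $1$ or $2$. A real analytic set has a nonzero fundamental class in Borel--Moore homology mod $2$ \cite{BH}. By duality, $H^c(D,D\setminus Z;\Z/2)\neq0$. A 1-connected Lie group is 2-connected, so this group is isomorphic to $\widetilde H^{c-1}(GG^*;\Z/2)$. As $GG^*$ is connected, $c\ne1$. If $\mu$ is injective, then $GG^*\cong G\times G^*$ is simply connected, and $c\neq2$.

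In both cases the domain of $\delta$ has dimension smaller than the codimension of $Z$. Since $Z$ is a countable union of submanifolds, the set $E=\{\delta(x)^{-1}z:z\in Z\}$, with $x$ ranging over the domain, has measure zero in $D$. It is invariant under right multiplication by $G^*$, and $\mu$ is a local diffeomorphism. So almost no $g\in G$ maps into $E$.
\end{proof}

The manifold $\Gamma$ has two groupoid structures. Over $G^*$, the element $(g,u,u',g')$ is an arrow from $u$ to $u'$, and
\[ (h,u',u'',h')\circ(g,u,u',g')=(hg,u,u'',h'g'). \]
Over $G$, the product is
\[ (g,u,u',g')*(g',v,v',g'')=(g,uv,u'v',g''). \]
The projection $(g,u,u',g')\mapsto(g,u)$ is a local diffeomorphism. Near the units it defines the local dressing actions $u'={}^gu$ and $g'=g^u$.

\subsection{Poisson actions and their lifts}

An action of $G$ on $M$ has an infinitesimal action $\psi:\gg\to\mathfrak X(M)$, which is a Lie algebra homomorphism. Let $j:T^*M\to\gg^*$ be its transpose. The action is Poisson if and only if $j$ is a Lie algebroid morphism (\cite{Xu}; see \cite[Proposition 1.8]{FI}).

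\begin{defn}\label{def:lift}
A \emph{lift} of a Poisson action consists of a symplectic groupoid $(\G,\Omega)$ of $M$, a morphism $J:\G\to G^*$ integrating $j$, and a smooth action of $\Gamma\tto G^*$ on $\G$ along $J$, such that:
\begin{enumerate}[(L1)]
\item $\t(\gamma x)=g\,\t(x)$ and $\s(\gamma x)=g'\,\s(x)$ for $\gamma=(g,J(x),u',g')$;
\item $(\gamma_1*\gamma_2)(x_1\cdot x_2)=(\gamma_1x_1)\cdot(\gamma_2x_2)$ whenever the left side is defined;
\item $i_{X_\xi}\Omega=J^*\xi^R$ for all $\xi\in\gg$.
\end{enumerate}
Here $\xi^R$ is the right invariant 1-form on $G^*$ defined by $\xi$. The vector $X_\xi(x)$ is the derivative at $0$ of $\gamma(\tau)x$, where $\gamma(\tau)$ lies over $(\exp\tau\xi,J(x))$ and $\gamma(0)$ is a unit for $\circ$.
\end{defn}

If $\mu$ is injective, then $\Gamma$ is the open set $\{(g,u):gu\in G^*G\}$ of $G\times G^*$, and we may write $gx$ for $\gamma x$. Condition (L2) then reads $g(x_1\cdot x_2)=(gx_1)\cdot(g^{J(x_1)}x_2)$. For complete $G$, a lift is therefore a twisted multiplicative hamiltonian action in the sense of \cite{FI}.

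\subsection{Lu's Lie algebroid}\label{sub:Lu}

We describe the Lie algebroid of \cite{Lu2} as a Dirac structure, as in \cite{BCS}. The bundle $TM\oplus T^*M\oplus(M\times\dd)$ is a Courant algebroid, with pairing and bracket
\begin{align*}
\big((X,\al,a),(Y,\be,b)\big)&=\al(Y)+\be(X)-\langle a,b\rangle,\\
\cour{(X,\al,a),(Y,\be,b)}&=\big([X,Y],\ \Lie_X\be-i_Y\dr\al-\langle\dr a,b\rangle,\ [a,b]+\Lie_Xb-\Lie_Ya\big).
\end{align*}
For a Poisson action, let $A$ be the lagrangian subbundle spanned by
\[ \e_\xi=(\psi(\xi),0,\xi),\qquad \e_\al=(\pi^\sharp\al,\al,j\al)\qquad(\xi\in\gg,\ \al\in\Omega^1(M)). \]
Because $\psi$ and $j$ are morphisms, $\cour{\e_\xi,\e_{\xi'}}=\e_{[\xi,\xi']}$ and $\cour{\e_\al,\e_\be}=\e_{[\al,\be]}$. The tensor $(\cour{\cdot,\cdot},\cdot)$ is totally skew on $A$, and among any three generators two are of the same kind. So this tensor vanishes, and $A$ is a Dirac structure. This is the Lie algebroid $\gg\bowtie T^*M$. The last component is a Lie algebroid morphism $\varphi:A\to\dd$, and we identify $T^*M$ with the subalgebroid $\varphi^{-1}(\gg^*)$.

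The group $G$ acts by automorphisms of the Courant algebroid:
\[ g\cdot(X,\al,a)=(g_*X,g_*\al,\Ad_ga). \]
On sections, $\frac{\dr}{\dr\tau}\big|_0\exp(-\tau\xi)\cdot{}=\cour{\e_\xi,\cdot\,}$. Hence $G$ preserves $A$ and acts on it by Lie algebroid automorphisms. It does not in general preserve $T^*M\subset A$.

\section{Lifting of Poisson actions}\label{sec:lifting}

The idea behind our proofs is to turn $A$-paths and $A$-homotopies into cotangent ones by $G$-valued gauge transformations. This is possible when their images in $D$ can be translated into $GG^*$.

\subsection{Gauge transformations}

\begin{lem}
The map $\Theta:TG\times A\to A$ given by $\Theta(v,a)=g\cdot a+\e_{vg^{-1}}$, for $v\in T_gG$, is a Lie algebroid morphism over the action map $G\times M\to M$.
\end{lem}

\begin{proof}
It is compatible with the anchors. The right invariant vector field $\xi^R$ on $G$ is $\Theta$-related to $\e_\xi$. For a section $a$ of $A$, the section $\tilde a(g,m)=g^{-1}\cdot a(gm)$ is $\Theta$-related to $a$. These sections span $TG\times A$, and their brackets are again related:
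\[ [\xi^R,\xi'^R]=[\xi,\xi']^R,\qquad[\tilde a,\tilde b]=\widetilde{[a,b]},\qquad[\xi^R,\tilde a]=\widetilde{[\e_\xi,a]}.\qedhere \]
\end{proof}

Let $S$ be an interval or a rectangle, with initial corner $0$, and let $f:TS\to A$ be a morphism. Its \emph{development} is the map $\delta:S\to D$ with $\delta(0)=e$ and $\delta^*\theta^R=\varphi\circ f$. For $k:S\to G$, we obtain a new morphism
\[ k\cdot f=\Theta\circ(Tk,f). \]
It satisfies $\varphi\circ(k\cdot f)=(k\delta)^*\theta^R$ and $k_1\cdot(k_2\cdot f)=(k_1k_2)\cdot f$. Its $T^*M$-component is obtained by applying $k_*$ pointwise to that of $f$.

Suppose now that $g\in G$ satisfies $\delta(S)g\subset GG^*$. Since $\mu$ is a covering onto its image, there are unique smooth maps $k:S\to G$ and $u:S\to G^*$ with
\begin{equation}\label{eq:factor}
\delta g=ku,\qquad k(0)=g,\quad u(0)=e.
\end{equation}
Put $f^g=k^{-1}\cdot f$. From $k^{-1}\delta=ug^{-1}$ we get $\varphi\circ f^g=u^*\theta^R$. Thus \emph{$f^g$ is a morphism $TS\to T^*M$, and $u$ is its development in $G^*$}. If $f$ vanishes along an edge of $S$, then $\delta$, $k$ and $u$ are constant on that edge, and $f^g$ vanishes along it too. In particular, if $f$ is a homotopy, so is $f^g$.

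\begin{lem}\label{lem:small}
Let $V$ be a neighborhood of the zero section of $T^*M$. There is a neighborhood $W$ of the zero section of $A$ with the following property. Every $v\in N(A)\cap W$ is a covector $\al\in V\cap\ker j\cap\ker\pi^\sharp$, and the development of any homotopy from the constant path $v$ to the zero path equals $e$ on $\partial I^2$.
\end{lem}

\begin{proof}
Choose $W$ so that $W\cap T^*M\subset V$ and $\exp:\dd\to D$ is injective on $\varphi(W)$. The development $\delta$ of the homotopy is constant on three edges of the square, so it equals $e$ there. On the fourth edge it is $\exp(\tau\varphi(v))$. Hence $\exp\varphi(v)=e$, and so $\varphi(v)=0$. This means that $v=\e_\al$ with $j\al=0$. The anchor of $v$ vanishes, so $\pi^\sharp\al=0$.
\end{proof}

\subsection{The canonical lift}

The groupoid and the 2-form in the next proposition are those of \cite{ABC}.

\begin{prop}\label{prop:existence}
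Let $G$ be any 1-connected Poisson-Lie group, and suppose that $A$ is integrable. Let $\HH$ be its source 1-connected groupoid, and let $\Phi:\HH\to D$ integrate $\varphi$. Then
\[ \Sigma_G(M)=\{(y,u)\in\HH\times G^*:\Phi(y)=u\},\qquad J(y,u)=u, \]
carries a canonical lift of the action.
\end{prop}

\begin{proof}
\emph{Step 1: the groupoid and the action.} We have $\Phi_*\e_\xi^R=\xi^R$ and $\gg+\gg^*=\dd$. So the restriction of $\Phi$ to each source fiber is transverse to $G^*\to D$. Therefore $\Sigma_G(M)$ is a Lie groupoid with Lie algebroid $\varphi^{-1}(\gg^*)=T^*M$, and $J$ integrates $j$.

The morphism $\gg\ltimes M\to A$, $\xi\mapsto\e_\xi$, integrates to $G\ltimes M\to\HH$. In this way each $g\in G$ becomes a bisection of $\HH$, which induces $g$ on $M$ and is mapped to $g$ by $\Phi$. Define
\begin{equation}\label{eq:action}
(g,u,u',g')\,(y,u)=(g\,y\,g'^{-1},u').
\end{equation}
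This is a smooth action of $\Gamma$ along $J$, and (L1) and (L2) are immediate. The vector $X_\xi(y,u)$ projects to $\e_\xi^R-\e_{\xi'}^L$ on $\HH$, where $\xi'$ is the $\gg$-component of $\Ad_{u^{-1}}\xi$.

\emph{Step 2: a 2-form on $\HH$.} Let $\bar\dd$ denote $\dd$ with the opposite pairing. The map
\[ (a,b)\mapsto\Big(a^R-b^L,\ -\tfrac12\big(\langle a,\theta^R\rangle+\langle b,\theta^L\rangle\big)\Big) \]
identifies the action Courant algebroid $D\times(\bar\dd\oplus\dd)$ with $TD\oplus T^*D$, twisted by a multiple of the Cartan 3-form \cite[\S3]{ABM}. So for a lagrangian subalgebra $\fl\subset\dd$, the product $A\times\fl$ defines a twisted Dirac structure on $M\times D$. Writing $\al$ for the $T^*M$-component of $a\in A$, its projection to the cotangent bundle is
\[ \sigma(a,\zeta)=\al-\tfrac12\big(\langle\varphi(a),\theta^R\rangle+\langle\zeta,\theta^L\rangle\big). \]
Let $L$ be the 1-connected group of $\fl$. The source 1-connected integration of this Dirac structure is the action groupoid $\B_\fl=\HH\times D\times L$, with
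\[ \s(y,d,\lambda)=(\s(y),d),\qquad \t(y,d,\lambda)=(\t(y),\Phi(y)d\lambda^{-1}). \]
Let $\omega_\fl$ be its multiplicative 2-form. Put $\iota(y)=(y,e,e)$ and $\omega=\iota^*\omega_\fl$. The form $\omega$ does not depend on $\fl$. Indeed, the restrictions of the forms $\omega_\fl$ to the source-connected subgroupoid $\{\lambda=e\}$ have the same differential and the same $\sigma$.

Since $\iota_*a^R=(a,0)^R$, formula \eqref{eq:IM} gives
\begin{equation}\label{eq:right}
i_{a^R}\omega=-\t^*\al+\tfrac12\langle\varphi(a),\Phi^*\theta^R\rangle.
\end{equation}
Now take $\fl=\gg$. Along $\iota$ we have $\iota_*\e_\xi^L=(\e_\xi,\xi)^L-(0,\xi)^R$. The form $\sigma(\e_\xi,\xi)$ has no $T^*M$-component, and the $D$-component of $\s\circ\iota$ is constant. So only the second term contributes, and
\begin{equation}\label{eq:left}
i_{\e_\xi^L}\omega=-\tfrac12\langle\xi,\Phi^*\theta^L\rangle.
\end{equation}

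\emph{Step 3: the symplectic form.} Take $\fl=\gg^*$. The map $(y,u)\mapsto(y,e,u)$ identifies $\Sigma_G(M)$ with the restriction of $\B_{\gg^*}$ to $M\times\{e\}$. The pullback $\Omega$ of $\omega_{\gg^*}$ is therefore closed and multiplicative. In $\B_{\gg^*}$ we have
\[ (y,e,u)=(1_{\t(y)},u,u)\cdot\iota(y). \]
The first factor comes from the source-connected groupoid of triples $(1_m,d,\lambda)$ with $d,\lambda\in G^*$. The pullback of $\omega_{\gg^*}$ to that groupoid is zero, because the Cartan 3-form and the forms $\langle\zeta,\theta^L\rangle$, $\zeta\in\gg^*$, vanish on $G^*$. By multiplicativity, $\Omega$ is the pullback of $\omega$ under $(y,u)\mapsto y$.

Since $\gg^*$ is isotropic, \eqref{eq:right} gives $i_{\al^R}\Omega=-\t^*\al$. Hence a vector in $\ker\Omega$ is tangent to a target fiber, so it has the form $\al^L$. Then \eqref{eq:IM} forces $\al=0$. Thus $(\Sigma_G(M),\Omega)$ is a symplectic groupoid of $M$.

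Finally, on $G^*$ we have $\langle\xi',\theta^L\rangle=\langle\Ad_{u^{-1}}\xi,\theta^L\rangle=\langle\xi,\theta^R\rangle$. So \eqref{eq:right} and \eqref{eq:left} yield
\[ i_{X_\xi}\Omega=\tfrac12\langle\xi,J^*\theta^R\rangle+\tfrac12\langle\xi',J^*\theta^L\rangle=J^*\xi^R, \]
which is (L3).
\end{proof}

\begin{rem}\label{rem:connected}
Suppose the Poisson action comes from a connected Poisson-Lie group $G/C$, with $C$ discrete and central. The adjoint action on $\dd$ factors through $G/C$. So each $z\in C$ is central in $D$ and acts trivially on $A$. Conjugation by the bisection $z$ induces the identity on $A$, hence is the identity of $\HH$. Thus the elements $(z,u,u,z)$ act trivially in \eqref{eq:action}. The lifts that we construct therefore descend to $G/C$.
\end{rem}

The next lemma describes how an arbitrary lift acts on cotangent paths.

\begin{lem}\label{lem:paths}
Let $\G$ be a lift. Let $x(\tau)$ be a path in a source fiber, starting at a unit, with cotangent path $a(\tau)$. Let
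\[ \gamma(\tau)=\big(h(\tau),J(x(\tau)),u'(\tau),g_0\big) \]
be a path in $\Gamma$ with $\gamma(0)=(g_0,e,e,g_0)$. Then $\gamma(\tau)x(\tau)$ is a path in a source fiber, starting at a unit, with cotangent path $h(\tau)_*a(\tau)$.
\end{lem}

\begin{proof}
By (L1) and (L2), $(g,e,e,g)1_m=1_{gm}$, and the path $x'(\tau)=\gamma(\tau)x(\tau)$ has constant source. For $g\in G$ and $u$ near $e$, let $\gamma_g(u)$ be the element of $\Gamma$ over $(g,u)$ that is close to $(g,e,e,g)$. The maps $\Psi_g(x)=\gamma_g(J(x))x$ define an action of $G$ on the germ of $\G$ along $M$, with generators $X_\xi$.

By (L3), $\Lie_{X_\xi}\Omega=J^*\dr\xi^R$. Along $M$ this form vanishes when one argument is tangent to $M$, because $J(M)=e$. As $G$ is connected, the map
\[ T\G|_M\to T^*M,\qquad b\mapsto-\Omega(b,\cdot)|_{TM}, \]
intertwines $\Psi_{g*}$ and $g_*$. This map kills $TM$ and is the identity on the Lie algebroid.

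For $\tau$ near $\tau_0$, (L2) gives
\[ x'(\tau)\cdot x'(\tau_0)^{-1}=\Psi_{h(\tau)}\big(x(\tau)\cdot x(\tau_0)^{-1}\big). \]
The derivative of the right side at $\tau_0$ is $\Psi_{h(\tau_0)*}a(\tau_0)$ plus a vector tangent to $M$. Applying the map above gives the result.
\end{proof}

\subsection{Lifting for almost complete groups}

\begin{prop}\label{prop:integrable}
Let $M$ be integrable. Suppose that for the development $\delta$ of every $A$-homotopy there are elements $g\in G$, arbitrarily close to $e$, with $\delta(I^2)g\subset GG^*$. Then $A$ is integrable.
\end{prop}

\begin{proof}
Take $V$ as in (F2) for $\Sigma(M)$, and $W$ as in Lemma \ref{lem:small}. Let $\al\in N(A)\cap W$, and let $f$ be an $A$-homotopy from the constant path $\al$ to the zero path. Choose $g$ as in the hypothesis, so close to $e$ that $g^{-1}_*\al\in V$.

Since $\delta=e$ on the connected set $\partial I^2$, the map $k$ in \eqref{eq:factor} equals $g$ there. So $f^g$ is a \emph{cotangent} homotopy from the constant path $g^{-1}_*\al$ to the zero path. Then $\exp(g_*^{-1}\al)$ is a unit of $\Sigma(M)$, and $\al=0$ by the choice of $V$. By (F1), $A$ is integrable.
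\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:codim}(ii) and Proposition \ref{prop:integrable}, $A$ is integrable. Proposition \ref{prop:existence} then provides the lift. Since $\mu$ is injective, $gx$ is defined exactly when $gJ(x)\in G^*G$. For fixed $u\in G^*$, the map $(v,g)\mapsto vgu$ from $G^*\times G$ to $D$ is a local diffeomorphism. The complement $Z^{-1}$ of $G^*G$ is left $G^*$-invariant and has codimension at least $3$. So the set $\{g:gu\notin G^*G\}$ has codimension at least $3$ in $G$.

Now let $G$ be complete. Then $(g,(y,u))\mapsto gy$ is a diffeomorphism from the product of $G$ and a source fiber of $\Sigma_G(M)$ onto the corresponding source fiber of $\HH$. Hence $\Sigma_G(M)$ is source 1-connected, and it equals $\Sigma(M)$. A twisted multiplicative action on $\Sigma(M)$ is determined by $J$ and by the induced action on $T^*M$ \cite[Proposition 2.2]{FI}. By Lemma \ref{lem:paths}, our action induces the cotangent lift, as does that of \cite{FI}. So the two agree.
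\end{proof}

\subsection{The obstruction to lifting}

For a generically complete group, a single gauge transformation may not turn a whole $A$-homotopy into a cotangent one. It does work on a thin strip of the square. We use a lift to compare the results obtained on different strips.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
If $A$ is integrable, the action lifts by Proposition \ref{prop:existence}. Conversely, let $\G$ be a lift.

\emph{Step 1: an invariant of $A$-paths.} Let $a$ be an $A$-path whose development satisfies $\delta(1)=e$. By Lemma \ref{lem:codim}(i), there is $g\in G$ with $\delta(I)g\subset GG^*$. Write $\delta g=ku$ as in \eqref{eq:factor}. Let $x(\tau)$ be the path in $\G$ that integrates the cotangent path $a^g$, so that $J(x(\tau))=u(\tau)$. Since $k(1)u(1)=g$ in $D$, we can define
\[ z(a)=\big(k(1),u(1),e,g\big)\,x(1)\in\G. \]
We claim that $z(a)$ does not depend on $g$. Let $g_1$ be another choice, with associated paths $k_1,u_1,x_1$. From $kug^{-1}=\delta=k_1u_1g_1^{-1}$ we see that
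\[ \gamma=\big(k_1^{-1}k,\ u,\ u_1,\ g_1^{-1}g\big) \]
is a path in $\Gamma$ of the kind considered in Lemma \ref{lem:paths}. So $\gamma x$ integrates the cotangent path $(k_1^{-1}k)_*a^g$. This path is the $T^*M$-component of $(k_1^{-1}k)\cdot a^g=a^{g_1}$, so it equals $a^{g_1}$. Therefore $\gamma x=x_1$. The claim now follows from
\[ \big(k_1(1),u_1(1),e,g_1\big)\circ\gamma(1)=\big(k(1),u(1),e,g\big). \]

\emph{Step 2: homotopy invariance.} Let $f$ be an $A$-homotopy, consisting of paths $a_\eps$ whose developments end at $e$. An element $g$ that is admissible for $a_{\eps_0}$ is admissible for all $\eps$ in an interval $I'$ around $\eps_0$, since $GG^*$ is open. On $I\times I'$ the morphism $f^g$ is a cotangent homotopy, and $k$ and $u$ are constant along the edge $\tau=1$. So $x(1)$, $k(1)$ and $u(1)$ do not depend on $\eps\in I'$. Thus $z(a_\eps)$ is locally constant in $\eps$, hence constant.

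\emph{Step 3: conclusion.} Take $V$ as in (F2) for $\G$, and $W$ as in Lemma \ref{lem:small}. Let $\al\in N(A)\cap W$. The constant path $\al$ and the zero path both have development $\delta\equiv e$, so we may compute their invariants with $g=e$. They are $\exp\al$ and a unit. By Step 2 they are equal, and so $\al=0$. By (F1), $A$ is integrable.
\end{proof}

\subsection{Global actions}

\begin{proof}[Proof of Theorem \ref{thm:global}]
The map $J$ intertwines the local action on $\Sigma(M)$ with the local dressing action \cite[Proposition 2.5]{FI}. If the former is global, it follows that $gJ(x)\in J(gx)G$ for all $g$ and $x$. So the condition is necessary.

Assume the condition. The image of $J$ is stable under inversion, so we also have $J(x)G\subset GG^*$ for all $x$.

\emph{Step 1: the development of every $A$-path lies in $GG^*$.} Subdivide $I$ so that $\delta(\tau)\delta(\tau_i)^{-1}\in GG^*$ for $\tau\in[\tau_i,\tau_{i+1}]$. By \eqref{eq:factor}, this element is $k(\tau)u(\tau)$, where $u$ is the development of a cotangent path. In particular $u(\tau)$ is in the image of $J$. If $\delta(\tau_i)\in GG^*$, then
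\[ \delta(\tau)\in G\,u(\tau)\,GG^*\subset GG^*. \]
The assertion follows by induction on $i$. Hence Proposition \ref{prop:integrable} applies with $g=e$. So $A$ is integrable, and $\Phi(\HH)\subset GG^*$.

\emph{Step 2: $\Sigma(M)$ is the source-connected part of $\Sigma_G(M)$.} Let $P$ be a source fiber of $\HH$, and let $P^0$ be the component of the unit in the corresponding source fiber of $\Sigma_G(M)$. Since $P$ is 1-connected, $\Phi|_P=ku$ for unique maps $k:P\to G$ and $u:P\to G^*$ equal to $e$ at the unit. By uniqueness of lifts to a covering, the map $y\mapsto(k(y)^{-1}y,u(y))$ from $P$ to $P^0$ is a left inverse of the projection $P^0\to P$. So $P^0$ is 1-connected.

\emph{Step 3: the action.} For $x\in\Sigma(M)$, lift the map $g\mapsto gJ(x)$ through the covering $G^*\times G\to G^*G$, starting at $(J(x),e)$. This gives elements $\gamma(g,x)\in\Gamma$ over $(g,J(x))$ which depend smoothly on $(g,x)$. Set $gx=\gamma(g,x)x$. A path in a target fiber from a unit to $x$ is carried to a path in a target fiber from a unit to $gx$. So $gx\in\Sigma(M)$. Uniqueness of lifts gives
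\[ \gamma(h,gx)\circ\gamma(g,x)=\gamma(hg,x),\qquad \gamma(g,x)*\gamma(g^{J(x)},y)=\gamma(g,x\cdot y), \]
where $g^{J(x)}$ is the last component of $\gamma(g,x)$. We have therefore defined a twisted multiplicative action of $G$. By (L3), it extends the local hamiltonian action.
\end{proof}

\section{Applications}\label{sec:appl}

We now specialize to triangular Poisson-Lie groups, for which the integrability of $A$ has a concrete meaning. This also leads to the examples of Theorem \ref{thm:examples}.

\subsection{Twisting by an $r$-matrix}

Let $\dd=\gg\ltimes\gg^*$ be the double of the zero Lie bialgebra structure on $\gg$. An element $r\in\wedge^2\gg$ solves the classical Yang--Baxter equation when
\[ \cc=\{r^\sharp\eta+\eta:\eta\in\gg^*\} \]
is a subalgebra of $\dd$. The Manin triple $(\dd,\gg,\cc)$ then defines a Poisson-Lie structure $\pi_r$ on $G$.

Let $\pi_0$ be a $G$-invariant Poisson structure on $M$, and let $A_0$ be Lu's Lie algebroid for the action of $(G,0)$. The subalgebroid $\varphi^{-1}(\cc)\subset A_0$ consists of the elements $\e_\al+\e_{r^\sharp j\al}$. Its anchor is given by the bivector
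\[ \pi=\pi_0+\psi(r). \]
Since $\cc$ is isotropic, its bracket is the Koszul bracket of $\pi$. The restriction of $\varphi$ to it is $j:T^*M\to\gg^*\cong\cc$. This recovers the well-known fact that $\pi$ is Poisson and that $(G,\pi_r)$ acts on $(M,\pi)$ by a Poisson action. It also shows that Lu's Lie algebroid for this action is again $A_0$.

\begin{cor}\label{cor:twist}
In this situation, $A_0$ is integrable if and only if $\pi_0$ is. Moreover:
\begin{enumerate}[(i)]
\item If $\pi_0$ is integrable, then so is $\pi$, and the action of $(G,\pi_r)$ lifts.
\item If $(G,\pi_r)$ is generically complete, its action lifts if and only if $\pi_0$ is integrable.
\item If $(G,\pi_r)$ is almost complete, then $\pi$ is integrable if and only if $\pi_0$ is.
\end{enumerate}
\end{cor}

\begin{proof}
The group $(G,0)$ is complete, so the first assertion follows from Propositions \ref{prop:existence} and \ref{prop:integrable}. Items (i), (ii) and (iii) then follow from Proposition \ref{prop:existence} and Theorems \ref{thm:criterion} and \ref{thm:main}.
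\end{proof}

\subsection{Affine groups}\label{sub:affine}

Let $\eta_0\in\gg^*$ have an open coadjoint orbit $\mathcal O$, and regard $\eta_0$ as an element of $D=\gg^*\rtimes G$. Then $\cc=\Ad_{\eta_0}\gg$ is a lagrangian subalgebra complementary to $\gg$. The corresponding $r$ is, up to sign, the inverse of the 2-form $\eta_0([\cdot,\cdot])$. The dual group is $G$ itself, mapped to $D$ by $u\mapsto\eta_0u\eta_0^{-1}$, and
\[ \mu(g,u)\,\eta_0=(\Ad^*_g\eta_0,\ gu)\in\gg^*\rtimes G. \]
So $\mu$ is injective if and only if the stabilizer of $\eta_0$ is trivial, and its image is dense if and only if $\mathcal O$ is dense. If $\gg\ne0$, then $0\notin\mathcal O$, and $\mu$ is not surjective.

For $\K=\R,\C,\Hq$, let $\Aff(\K)$ be the identity component of the group of maps $x\mapsto ax+b$, and let $G_\K$ be its universal cover. Write the elements of its Lie algebra as pairs $(\al,\be)\in\K\oplus\K$, and take $\eta_0(\al,\be)=\pm\re\be$. We fix the sign so that
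\begin{equation}\label{eq:r}
r=\sum_k(\al_k,0)\wedge(0,\be_k),
\end{equation}
where $(\al_k)$ and $(\be_k)$ are real bases of $\K$ with $\re(\al_k\be_l)=\delta_{kl}$.

Denote by $p$ the restriction of a covector to the translations. The element $(a,b)$ sends $p$ to $p\circ a^{-1}$. A translation $b$ fixes $p$ and shifts the other component of the covector by $\al\mapsto\pm p(\al b)$. For $p\ne0$ the pairing $p(\al b)$ is nondegenerate. It follows that $\Aff(\K)$ acts simply transitively on $\mathcal O$. This orbit is a half-plane for $\K=\R$, and it is the dense set $\{p\neq0\}$ for $\K=\C,\Hq$.

The groups $\Aff(\R)$ and $\Aff(\Hq)$ are simply connected, while $\Aff(\C)$ is not. This proves the statements about $\mu$ in Theorem \ref{thm:examples}. In particular, Theorem \ref{thm:main} and Corollary \ref{cor:twist}(iii) apply to the non-complete group $G_\Hq$.

\subsection{Actions that do not lift}

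Let $\K=\R$ or $\C$. We complete the proof of Theorem \ref{thm:examples} by constructing a non-integrable $\pi_0$ whose twist $\pi$ is integrable. The twist will puncture the spheres that obstruct the integrability of $\pi_0$.

\smallskip
\emph{The manifold.} Let $n=(0,0,1)\in S^2$ and $Q=(S^2\times\R)\setminus\{(n,0)\}$. Define $F:Q\to\K$ by
\[ F(q,t)=\frac{q_1+iq_2}{1-q_3+t^2} \]
if $\K=\C$, and by the real part of this expression if $\K=\R$. Let $0<|t|\le1$. The complex expression vanishes at $q=n$, is equivariant under rotations about the vertical axis, and has modulus $\sqrt{2-t^2}/(2|t|)$ where $q_3=1-t^2$. Therefore
\begin{equation}\label{eq:values}
F(S^2\times\{t\})\supset\{w\in\K:|w|\le1/(2|t|)\}\qquad(0<|t|\le1).
\end{equation}

Let $P\subset T^*S^2\times\R$ be the preimage of $Q$. Give it the Poisson structure whose leaves are the level sets of $t$, with symplectic forms $\omega_{\mathrm{can}}+t^2\,\mathrm{vol}$. Here $\mathrm{vol}$ is the pullback of the area form of $S^2$. Functions on $Q$ Poisson commute on $P$. The hamiltonian vector field $Y_h$ of such a function $h$ generates translations in the cotangent fibers. So it has a time-one flow $\phi_h$, and $\phi_h\phi_{h'}=\phi_{h+h'}$.

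Put $U=(0,\infty)$ if $\K=\R$, and $U=\C\setminus\{0\}$ if $\K=\C$. Let $M=P\times U$, and let $\pi_0$ be the product of the Poisson structure of $P$ with the zero structure on $U$. The formula
\[ (a,b)\cdot(p,z)=\big(\phi_{\re(bF/(az))}(p),\ az\big) \]
defines an action of $\Aff(\K)$, hence of $G_\K$, which preserves $\pi_0$.

For $t\ne0$ the leaves of $\pi_0$ contain a sphere of area $4\pi t^2$. By (F3), their monodromy is $8\pi t\,\Z\,\dr t$. Letting $t\to0$, we see from (F1) that $\pi_0$ is not integrable. By Corollary \ref{cor:twist}, neither is Lu's Lie algebroid for the action of $(G_\K,\pi_r)$ on $(M,\pi)$, where $\pi=\pi_0+\psi(r)$.

\smallskip
\emph{The twisted structure is integrable.} The generator of $(\al,0)$ is the vector field $z\mapsto\al z$ on $U$. The generator of $(0,\be)$ is $Y_{\re(\be F/z)}$. The bases $(\al_kz)$ and $(\be_k/z)$ of $\K$ are again dual to each other. So \eqref{eq:r} gives
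\[ \pi=\pi_0+\sum_k\partial_{z_k}\wedge Y_{F_k}, \]
where $z_k$ and $F_k$ are the real components of $z$ and $F$. Functions on $P$ have the same brackets as before, and $\{z_k,h\}=\{F_k,h\}$ for each such function $h$. Since the $F_k$ commute, the components of $w=z-F$ are Casimirs. In the coordinates $(p,w)$, the manifold $(M,\pi)$ is thus the open subset
\[ \{(p,w):w+F(p)\in U\} \]
of the product of $P$ with the zero Poisson structure on $\K$.

Each leaf has the form $T^*O\times\{t\}\times\{w\}$, where $O$ is a connected component of the open set $\{q:w+F(q,t)\in U\}$. If $O\neq S^2$, the leaf is aspherical and its monodromy is trivial. If $O=S^2$, then $t\ne0$ and the monodromy is $8\pi t\,\Z\,\dr t$. In this second case $-w$ is not a value of $F(\cdot,t)$, so \eqref{eq:values} implies
\[ |t|\ge\frac1{1+2|w|}. \]
Hence the nonzero elements of the monodromy are locally bounded away from zero. By (F1), $(M,\pi)$ is integrable.

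\smallskip
\emph{The action does not lift.} Suppose that $\G$ is a lift. The function $t$ is a $G_\K$-invariant Casimir, so $\dr t\in\ker j\cap\ker\pi^\sharp$. Lemma \ref{lem:paths}, applied to a constant path $\gamma$, gives
\[ (g,e,e,g)\exp(c\,\dr t|_m)=\exp(c\,\dr t|_{gm})\qquad(c\in\R,\ g\in G_\K). \]
Fix $p\in P$ with $t\neq0$. If $z$ is real and $z>2\max|F(\cdot,t)|$, the leaf through $(p,z)$ has $O=S^2$. So $\exp(8\pi t\,\dr t)$ is a unit at $(p,z)$. The dilations fix $p$ and act transitively on $U$, and the elements $(g,e,e,g)$ send units to units. Therefore $\exp(8\pi t\,\dr t)$ is a unit at \emph{every} point of $M$ with $t\ne0$. Along a sequence converging to a point of $M$ with $t=0$, this contradicts (F2). The proof of Theorem \ref{thm:examples} is complete. \qed

\smallskip
The same examples show that Corollary \ref{cor:twist}(iii) fails for $G_\R$ and $G_\C$: a twist by a triangular $r$-matrix can turn a non-integrable Poisson structure into an integrable one.

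\end{document}
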